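\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz-cd}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\K}{{\mathbb{K}}}
\newcommand{\bbS}{{\mathbb{S}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\Br}{{\mathsf{Br}}}
\newcommand{\FM}{{\mathsf{FM}}}
\newcommand{\e}{{\mathsf{e}}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}{Definition}

\begin{document}

\title{Operadic Torsors via a Single Pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campos and Willwacher that two dg operads admit a quasi-torsor precisely when they are quasi-isomorphic.
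From a quasi-torsor we obtain a common model of the two operads by one pullback, without constructing a resolution of the bimodule.
This step works over any commutative ring, and it also shows that quasi-torsors are essentially unique.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a torsor between two groups $G$ and $H$, and pick a point $m\in M$.
The pairs $(g,h)$ with $gm=mh$ form a subgroup of $G\times H$ which projects isomorphically onto each factor, so that $G\cong H$.
In this note we show that a pullback of the same kind handles the homotopical version of this fact for operads.
The relevant notion comes from \cite{CW}.

\begin{defi}
Let $\cP$ and $\cQ$ be dg operads. A $\cP$-$\cQ$-bimodule $M$ is pointed if it is equipped with a cycle $\one\in M(1)$ of degree zero. It is a quasi-torsor if moreover both maps
\begin{align*}
\lambda_M\colon \cP&\to M & \rho_M\colon \cQ&\to M\\
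p&\mapsto p(\one,\dots,\one) & q&\mapsto \one\circ q
\end{align*}
are quasi-isomorphisms.
\end{defi}

For instance $\cQ$, pointed by its unit, is a $\cQ$-$\cQ$-quasi-torsor. Our aim is a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{CW}}]\label{thm:main}
Over a field of characteristic zero, two dg operads $\cP$ and $\cQ$ are quasi-isomorphic if and only if there is a $\cP$-$\cQ$-quasi-torsor.
\end{theorem}

The substantial direction leads from a quasi-torsor to a zig-zag of operads. We prove it in a form that also contains the uniqueness theorem \cite[Theorem 2]{CW}.

\begin{theorem}\label{thm:span}
Let $M$ be a $\cP$-$\cQ$-quasi-torsor over any commutative ring. Then there are a dg operad $\cR$, an $\cR$-$\cQ$-quasi-torsor $N$, and surjective quasi-isomorphisms of operads and bimodules
\begin{equation}\label{equ:span}
(\cP,M,\cQ)\longleftarrow(\cR,N,\cQ)\longrightarrow(\cQ,\cQ,\cQ)
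\end{equation}
which are the identity on the last entry.
\end{theorem}

The construction is as follows. Cover $M\times\cQ$ by a free right $\cQ$-module $N$ which is the sum of $\cQ$ and a contractible module. An element of $\cR$ is a pair $(p,q)$ together with a lift to $N$ of the operation that $(p,q)$ defines on $M\times\cQ$.

The proof in \cite{CW} also uses endomorphism operads of right modules, but it requires $\cP$ itself to act on the module that replaces $M$. This calls for a cobar-bar resolution, a separate treatment of non-augmented operads, an inductive lifting argument to obtain a retraction onto $\cQ$, and comparison lemmas for endomorphism operads. We do not ask $\cP$ to act on $N$, and so Theorem \ref{thm:span} needs none of these steps. For later variants of the theorem, see \cite[Appendix A]{W} on one-sided torsors, and \cite[section 2.4]{CMS} on topological operads, where derived endomorphism operads are used.

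The ingredients of our argument have been used before. The closest precedent is the treatment of quasi-equivalences of spectral categories by Schwede and Shipley \cite[Appendix A.2]{SS}, adapted to other enrichments in \cite{Du,GM}. The idea of replacing a bimodule only as a one-sided module, and then forming pullbacks of endomorphism objects, is taken from that associative setting.
The operad $\cR$ is a variant of the endomorphism operad of a morphism, as used by Berger and Moerdijk \cite[proof of Theorem 3.5]{BM}, see also \cite{Mu}.
Mapping onto a product in order to get a single span is the device of K.~Brown's factorization lemma \cite{Br}.
Our contribution is the observation that these ideas, applied to the right module $M\times \cQ$, prove the operadic theorem in one step.

\section{Notation and prerequisites}

The ground ring $\K$ is an arbitrary commutative ring unless we say otherwise. All objects are $\mathbb Z$-graded, with differentials of degree $-1$, and signs follow the Koszul rule. Operads and their morphisms are unital. No augmentation is assumed, and there is no restriction on arities zero and one. Two operads are quasi-isomorphic if a finite zig-zag of quasi-isomorphisms of operads joins them. The map induced by $f$ on homology is written $[f]$.

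We use the basic formalism of $\bbS$-modules and right modules, for which see \cite[chapter 5]{LV} and \cite[chapters 5, 6 and 9]{Fr}. The tensor and composition products of $\bbS$-modules are
\[
(X\otimes Y)(k)=\bigoplus_{i+j=k}\mathrm{Ind}_{\bbS_i\times\bbS_j}^{\bbS_k}X(i)\otimes Y(j),
\qquad
X\circ Y=\bigoplus_{n\geq 0}X(n)\otimes_{\bbS_n}Y^{\otimes n},
\]
where $Y^{\otimes 0}$ is $\K$ in arity zero. A tensor product of right $\cQ$-modules is again a right $\cQ$-module. We write $\Hom_\bbS$ for the complex of arity-preserving equivariant maps of all degrees, and $\Hom_\cQ$ for the subcomplex of those that respect the right $\cQ$-actions. For a right $\cQ$-module $X$ the complexes
\[
\End_\cQ X(n)=\Hom_\cQ(X^{\otimes n},X)
\]
form an operad. Making $X$ into a $\cP$-$\cQ$-bimodule amounts to giving an operad map $\cP\to\End_\cQ X$.
The free right $\cQ$-module on an $\bbS$-module $V$ is $V\circ\cQ$. Since $(V\circ\cQ)^{\otimes n}=V^{\otimes n}\circ\cQ$, restriction to generators gives a natural identification
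\begin{equation}\label{equ:free}
\Hom_\cQ\big((V\circ\cQ)^{\otimes n},X\big)=\Hom_\bbS(V^{\otimes n},X).
\end{equation}

A morphism of pointed bimodules $(f,g,h)\colon(\cP,M,\cQ)\to(\cP',M',\cQ')$ consists of operad maps $f$ and $h$ and a map $g$ that respects the actions and the base points. We call it a quasi-isomorphism if $f$, $g$ and $h$ are quasi-isomorphisms. Every morphism satisfies
\begin{equation}\label{equ:natural}
g\lambda_M=\lambda_{M'}f,\qquad g\rho_M=\rho_{M'}h.
\end{equation}
The two-out-of-three property, applied to these equations, gives the following.

\begin{lemma}\label{lem:23}
Let $(f,g,h)$ be a morphism of pointed bimodules.
\begin{enumerate}[(a)]
\item If its source and target are quasi-torsors and $h=\id$, then it is a quasi-isomorphism.
\item If it is a quasi-isomorphism, then its source is a quasi-torsor if and only if its target is. \qed
\end{enumerate}
\end{lemma}

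\section{The proof of Theorems \ref{thm:main} and \ref{thm:span}}

We begin with the cover. Its construction, given in section \ref{sec:cover}, consists of adjoining one contractible pair of free generators for each element to be covered.

\begin{proposition}\label{prop:cover}
Let $A$ be a right $\cQ$-module and $a\in A(1)$ a cycle of degree zero. There are a right $\cQ$-module $N$, a cycle $u\in N(1)$ of degree zero, and a surjective map of right $\cQ$-modules $\pi\colon N\to A$ with $\pi(u)=a$, such that for all $n\geq 0$:
\begin{enumerate}[(i)]
\item the map $\rho_N\colon\cQ\to N$, $q\mapsto u\circ q$, is a quasi-isomorphism;
\item for every right $\cQ$-module $X$ the evaluation map
\[
\ev\colon\Hom_\cQ(N^{\otimes n},X)\to X(n),\qquad \varphi\mapsto\varphi(u,\dots,u),
\]
is a quasi-isomorphism;
\item the map $\pi_*\colon\Hom_\cQ(N^{\otimes n},N)\to\Hom_\cQ(N^{\otimes n},A)$ is surjective.
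\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Form the aritywise products
\[
\cO=\cP\times\cQ,\qquad A=M\times\cQ.
\]
With the componentwise actions, $A$ is an $\cO$-$\cQ$-bimodule, pointed by $a=(\one,1_\cQ)$. The map $\lambda_A=\lambda_M\times\id_\cQ$ is a quasi-isomorphism.

Choose $(N,u,\pi)$ as in Proposition \ref{prop:cover}. For $o\in\cO(n)$ let $\alpha(o)\colon N^{\otimes n}\to A$ be the map $(x_1,\dots,x_n)\mapsto o(\pi x_1,\dots,\pi x_n)$, and set
\[
\cR(n)=\big\{(o,\varphi)\in\cO(n)\times\End_\cQ N(n)\ :\ \pi\varphi=\alpha(o)\big\}.
\]
The condition says that $\pi$ intertwines the operations $\varphi$ and $o$. It holds for the pair of units, and it is preserved by differentials, permutations of inputs and compositions. Hence $\cR$ is a suboperad of $\cO\times\End_\cQ N$. The second projection makes $N$ an $\cR$-$\cQ$-bimodule, pointed by $u$. The first projection and $\pi$ then form a morphism $(\cR,N,\cQ)\to(\cO,A,\cQ)$. Its two components are the morphisms \eqref{equ:span}.

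We claim that $N$ is a quasi-torsor. By (i) only $\lambda_N$ has to be considered. It is the composite of the top row in the commutative diagram
\[
\begin{tikzcd}
\cR(n)\arrow{r}{\beta}\arrow{d} & \Hom_\cQ(N^{\otimes n},N)\arrow{r}{\ev}\arrow{d}{\pi_*} & N(n)\arrow{d}{\pi}\\
\cO(n)\arrow{r}{\alpha} & \Hom_\cQ(N^{\otimes n},A)\arrow{r}{\ev} & A(n).
\end{tikzcd}
\]
The bottom row composes to $\lambda_A$, so $\alpha$ is a quasi-isomorphism by (ii). The left square is a pullback by definition. By (iii) its two vertical maps are therefore surjective, and $\beta$ identifies their kernels. The long exact sequences and the five lemma show that $\beta$ is a quasi-isomorphism. By (ii) so is $\lambda_N$, which proves the claim.

The morphisms \eqref{equ:span} are now quasi-isomorphisms by Lemma \ref{lem:23}(a). They are surjective because $\cR\to\cO$ and $\pi$ are.
\end{proof}

For the converse we have to move a quasi-torsor along a zig-zag. This is a standard extension of scalars, which we carry out in section \ref{sec:extension}. It is the only place where the characteristic matters.

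\begin{proposition}\label{prop:extension}
Let $\K$ be a field of characteristic zero and $h\colon\cQ\to\cQ'$ a quasi-isomorphism of operads. If there is a $\cP$-$\cQ$-quasi-torsor, then there is a $\cP$-$\cQ'$-quasi-torsor.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a quasi-torsor, Theorem \ref{thm:span} provides quasi-isomorphisms $\cP\leftarrow\cR\to\cQ$.

Conversely, let $\cP=\cQ_0,\cQ_1,\dots,\cQ_m=\cQ$ be the operads in a zig-zag of quasi-isomorphisms. The operad $\cP$ is a $\cP$-$\cQ_0$-quasi-torsor. A $\cP$-$\cQ_i$-quasi-torsor yields a $\cP$-$\cQ_{i+1}$-quasi-torsor: if the arrow is $\cQ_{i+1}\to\cQ_i$ we restrict the right action, and if it is $\cQ_i\to\cQ_{i+1}$ we apply Proposition \ref{prop:extension}.
\end{proof}

\begin{remark}\label{rem:homology}
Write $f\colon\cR\to\cP$ and $f'\colon\cR\to\cQ$ for the two projections. Applying \eqref{equ:natural} to both morphisms in \eqref{equ:span} gives
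\[
[\rho_M]^{-1}[\lambda_M][f]=[\rho_N]^{-1}[\lambda_N]=[f'].
\]
So the zig-zag induces the expected isomorphism $[\rho_M]^{-1}[\lambda_M]\colon H(\cP)\to H(\cQ)$.
\end{remark}

\section{The cover and the extension of scalars}

\subsection{Proof of Proposition \ref{prop:cover}}\label{sec:cover}

Let $I$ be the $\bbS$-module $\K u$, placed in arity one and degree zero. For every $k\geq0$ and every nonzero homogeneous $b\in A(k)$, let $D_b$ be the free $\K[\bbS_k]$-module on two generators $x_b$ and $dx_b$, placed in arity $k$, where $x_b$ has the degree of $b$. Put
\[
V=I\oplus\bigoplus_b D_b,\qquad N=V\circ\cQ.
\]
The assignments $u\mapsto a$, $x_b\mapsto b$ and $dx_b\mapsto db$ define a surjective map of dg $\bbS$-modules $V\to A$. It extends to the required surjection $\pi\colon N\to A$.

Each $D_b$ is contracted by the equivariant homotopy $dx_b\mapsto x_b\mapsto 0$, so the inclusion $I\to V$ is a chain homotopy equivalence of $\bbS$-modules. The functor $-\circ\cQ$ preserves chain homotopies, and so does the tensor product with a fixed $\bbS$-module. Hence $\cQ=I\circ\cQ\to N$ is a homotopy equivalence, which gives (i). Changing one factor at a time, we see that $I^{\otimes n}\to V^{\otimes n}$ is a homotopy equivalence too.

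Now $I^{\otimes n}$ is $\K[\bbS_n]$ in arity $n$, and under \eqref{equ:free} the map $\ev$ becomes the restriction
\[
\Hom_\bbS(V^{\otimes n},X)\to\Hom_\bbS(I^{\otimes n},X)=X(n).
\]
It is therefore a homotopy equivalence, which gives (ii).

Finally, disregard the differentials. Each $V(k)$ is a free graded $\K[\bbS_k]$-module. The same holds for $V^{\otimes n}(k)$, since induction takes free modules to free modules. Thus every element of $\Hom_\bbS(V^{\otimes n},A)$ lifts along the surjection $\pi$. By \eqref{equ:free} this is (iii). \hfill\qed

\subsection{Proof of Proposition \ref{prop:extension}}\label{sec:extension}

For a simplicial dg $\bbS$-module $X_\bullet$, let $|X|$ be the direct sum total complex of its normalized chains. We use three classical properties of this functor, cf.~\cite[chapter 8]{We} and \cite[section 2]{SS2}.
\begin{enumerate}[(1)]
\item The shuffle map $|X|\otimes|Y|\to|X\otimes Y|$ is natural, associative, symmetric and unital. It thus induces a natural, associative and unital map $|X|\circ|Y|\to|X\circ Y|$. Since $|-|$ fixes constant objects, it takes simplicial bimodules to bimodules over the same operads.
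\item The functor $|-|$ takes levelwise quasi-isomorphisms to quasi-isomorphisms. Indeed, the filtration by simplicial degree is exhaustive and bounded below, and its $k$-th quotient is, up to shift, a natural direct summand of $X_k$.
\item If an augmentation $X_\bullet\to X_{-1}$ admits an extra degeneracy, then $|X|\to X_{-1}$ is a quasi-isomorphism.
\end{enumerate}

Let $M$ be a $\cP$-$\cQ$-quasi-torsor, and consider the two-sided bar construction \cite[section 9]{May}
\[
B_k(h)=M\circ\cQ^{\circ k}\circ\cQ'.
\]
The faces compose adjacent factors, the last one through $h$, and the degeneracies insert units. This is a simplicial $\cP$-$\cQ'$-bimodule. By (1), $|B(h)|$ is a $\cP$-$\cQ'$-bimodule, which we point by $\one\otimes 1_{\cQ'}\in B_0(h)$. The right action on $M$ and the map $h$ on the last factor give morphisms of pointed bimodules
\[
(\cP,M,\cQ)\longleftarrow\big(\cP,|B(\id_\cQ)|,\cQ\big)\longrightarrow\big(\cP,|B(h)|,\cQ'\big).
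\]
The left one is a quasi-isomorphism by (3), where the extra degeneracy appends a unit as the last factor. In characteristic zero, homology commutes with tensor products, direct sums and coinvariants of finite groups. Hence each map $B_k(\id_\cQ)\to B_k(h)$ is a quasi-isomorphism, and by (2) so is the right morphism. Two applications of Lemma \ref{lem:23}(b) show that $|B(h)|$ is a quasi-torsor. \hfill\qed

\section{Application: Deligne's Conjecture}

We close by recording the form that the main application of \cite{CW} takes here. Let $\Br$ be the braces operad, $C(\FM_2)$ the operad of semi-algebraic chains on the Fulton--MacPherson model of the little disks, and $\e_2$ the Gerstenhaber operad, which is the homology of both. Willwacher \cite{Wbr} showed that the chains on the compactified configuration spaces of the upper half-plane form a $\Br$-$C(\FM_2)$-bimodule whose homology is $\e_2$ as a bimodule over itself. Any cycle representing the unit makes it a quasi-torsor.

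Theorem \ref{thm:span} now gives surjective quasi-isomorphisms
\[
\Br\longleftarrow\cR\longrightarrow C(\FM_2),
\]
which by Remark \ref{rem:homology} induce the identity of $\e_2$. Thus $\cR$ is a chain model of the little disks operad. Through $\Br$ it acts on the Hochschild cochains of every associative algebra, and the action induces the usual Gerstenhaber structure on Hochschild cohomology.

\end{document}
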